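# The Tukey types below the generic ultrafilter for Fin^α

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every infinite countable ordinal α we determine the Tukey types of ultrafilters below the generic ultrafilter for Fin^α. They form a chain of size continuum, whose isolated points are exactly the types of Rudin–Keisler predecessors. Under CH exactly two order types occur. We also show that the generic ultrafilter for any iterated Fubini sum of $F_\sigma$ ideals of depth at least two is not Tukey above $[\omega_1]^{<\omega}$, yet is not Tukey reducible to any basically generated ultrafilter.

## 1. Introduction

Ultrafilters live on countable sets and are ordered by $\supseteq$. We write $V\le_T W$ if there is a *Tukey map* $V\to W$, that is, a map preserving unboundedness. Equivalently, there is a monotone map $W\to V$ with cofinal range. We write $\le_{RK}$ and $\cong$ for Rudin–Keisler reducibility and isomorphism.

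An ultrafilter is *basically generated* if it has a base $\mathcal B$ such that every sequence in $\mathcal B$ converging to a member of $\mathcal B$ has a subsequence whose intersection is in the ultrafilter [DT]. Let $G_\alpha$ be the ultrafilter added by forcing with the $\mathrm{Fin}^\alpha$-positive sets (see §2).

### Previous results

- Raghavan [R] proved that $G_2$ is neither basically generated nor Tukey maximal, and that its Tukey reductions are witnessed by Baire class one maps.
- Blass, Dobrinen and Raghavan [BDR] proved $[\omega_1]^{<\omega}\not\le_T G_2$, and posed the problem of treating other analytic quotients.
- Dobrinen [D1] proved that, for finite $k$, the nonprincipal Tukey types below $G_k$ form a chain of length $k$, as do the Rudin–Keisler types.
- For infinite α, Dobrinen [D2] constructed the associated Ramsey spaces and left the classification to later work. She announced that both structures *contain* chains of size $\mathfrak c$. Benhamou and Dobrinen [BD] proved $G_\alpha\cdot G_\alpha\equiv_T G_\alpha$. They also report, from unpublished work of Dobrinen, that $G_\alpha$ is neither Tukey maximal nor basically generated and has $\mathfrak c$ types below it.

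To my knowledge, the Tukey structure below $G_\alpha$ has not been determined for any infinite α.

### New results

Let $L$ be a linear order with endpoints. A *gap* is a cut whose lower part has no maximum and whose upper part has no minimum. Let $\widehat L$ be $L$ with one point added in each gap whose lower part has cofinality ω or whose upper part has coinitiality ω.

Partition the rationals into two dense sets, and replace each point of the first by a copy of $1+\mathbb Z+1$. Call the resulting order σ, and put
$$\theta=(\omega+1)+\sigma+(1+\omega^*).$$
The ground model $M$ is an arbitrary model of ZFC.

**Theorem A.** *Let $\omega\le\alpha<\omega_1$. The following hold in $M[G_\alpha]$.*

1. *The Tukey types of nonprincipal ultrafilters below $G_\alpha$ form a chain of size $\mathfrak c$. The chain is isomorphic to $\widehat L$, where $L$ is $\aleph_1$-saturated and is elementarily equivalent to $\omega+\omega^*$ if $\alpha=\omega$, and to θ if $\alpha>\omega$.*
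2. *Under CH this determines the chain up to isomorphism. There is one order type for $\alpha=\omega$, and a different one shared by all $\alpha>\omega$.*
3. *The orders $\le_T$ and $\le_{RK}$ coincide on the nonprincipal Rudin–Keisler predecessors of $G_\alpha$. Their types are exactly the isolated points of the chain.*
4. *Only the least type in the chain is Tukey reducible to a basically generated ultrafilter.*

Thus, unlike in finite dimension, some Tukey types below $G_\alpha$ contain no Rudin–Keisler predecessor of $G_\alpha$.

**Theorem B.** *Let $I=\sum_TJ_t$ be an iterated Fubini sum of $F_\sigma$ ideals along a well-founded tree whose leaves all have length at least 2. Let $G$ be generic for $I^+$. In $M[G]$, $G$ is an ultrafilter and:*

1. *$[\omega_1]^{<\omega}\not\le_T G$.*
2. *If $V\le_TG$ is an ultrafilter, there is a monotone cofinal map $G\to V$ of Baire class one.*
3. *The projection $G^{(2)}$ of $G$ to the first two coordinates is not Tukey reducible to any basically generated ultrafilter. Hence neither is $G$.*

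Part 3 strengthens [R] and [BDR] already for $\mathrm{Fin}\times\mathrm{Fin}$, since it concerns the Tukey type and everything above it.

The main tool is a ZFC theorem. Fix a set Σ of representatives of the isomorphism classes of nonprincipal selective ultrafilters on ω. For $K\subseteq\Sigma$, let $\mathcal S(K)$ be the least isomorphism-closed class that contains the principal ultrafilters and is closed under Fubini sums $\sum_uV_n$ with $u\in K$. Put $\mathcal S=\mathcal S(\Sigma)$.

**Theorem C.** *Let $W\in\mathcal S$ and let $V$ be any ultrafilter. Then $V\le_TW$ if and only if, for every $K\subseteq\Sigma$, $W\in\mathcal S(K)$ implies $V\in\mathcal S(K)$.*

This extends the description of the ultrafilters below a single selective ultrafilter in [RT].

The idea of comparing a generic ultrafilter with a generic Fubini sum comes from [R]. Sums of Tukey-monotone sequences, used in §4, were studied by Benhamou [B].

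## 2. Preliminaries

We write $\forall^un$, or "for almost all $n$", to mean "on a set in $u$". For families of sets $c_n$, let $\lim_uc_n=\{Y:\forall^un\ Y\in c_n\}$. The sum $\sum_uV_n$ consists of the sets whose $n$th section is in $V_n$ for almost all $n$.

### Trees

A *tree* is a nonempty well-founded tree $T\subseteq\omega^{<\omega}$ in which each node is a leaf or has all its immediate successors. Let $\partial T$ be its set of leaves and $T^\circ=T\setminus\partial T$.

Given ultrafilters $u_t$ on ω for $t\in T^\circ$, called *labels*, we define the *tree sum* $\sum_Tu_t$ on $\partial T$. It is principal if $T=\{\emptyset\}$. Otherwise it is $\sum_{u_\emptyset}W_n$, where $W_n$ is the tree sum above $\langle n\rangle$. Up to isomorphism, $\mathcal S(K)$ consists of the tree sums with labels in $K$.

Ideals on ω are proper and contain all finite sets. The ideal $\sum_TJ_t$ is $\{\emptyset\}$ if $T$ is trivial. Otherwise, a set is positive when the set of $n$ for which its $n$th section is positive is $J_\emptyset$-positive.

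Let $T^0$ be trivial, and let $T^\alpha$ have $T^{\alpha_n}$ above $\langle n\rangle$. Here $\alpha_n=\beta$ if $\alpha=\beta+1$, and $1\le\alpha_0<\alpha_1<\cdots$ is cofinal in α if α is a limit. Then $\mathrm{Fin}^\alpha=\sum_{T^\alpha}\mathrm{Fin}$.

For a family $q=(q_t)_{t\in T^\circ}$ of nonempty subsets of ω, put
$$[q]=\{b\in\partial T: b(i)\in q_{b\restriction i}\text{ for all }i<|b|\}.$$
By induction on $T$, the sets $[q]$ with all $q_t\in u_t$ form a base of $\sum_Tu_t$ closed under finite intersections. Likewise, a set is $\sum_TJ_t$-positive iff it includes some $[q]$ with all $q_t\in J_t^+$.

Call $t\in T^\circ$ *active* for $q$ if it extends to a member of $[q]$. If $t$ is active and $n\in q_t$, then $t^\frown n$ also extends to a member of $[q]$. Hence
$$[q]\subseteq[r]\ \Longrightarrow\ q_t\subseteq r_t\text{ for every $t$ active for }q.\tag{1}$$

### Standard facts

- **(F1)** A selective $u$ is a P-point and is Ramsey for pairs. Every function is constant or injective on a set in $u$. If $B_n\in u$ for all $n$, some $X\in u$ satisfies $m\in B_n$ for all $n<m$ in $X$.
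- **(F2)** If $u,v\in\Sigma$ and $e(v)=u$, then $v=u$ and $e$ is the identity on a set in $u$.
- **(F3)** Countably many distinct nonprincipal P-points can be separated by pairwise disjoint sets.
- **(F4)** In a P-point $u$, every sequence converging to a member of $u$ has a subsequence with intersection in $u$ [DT, §3].

### Canonical maps

Call a filter *good* if it has a base, closed under finite intersections, with the convergence property in the definition of "basically generated". Goodness of ultrafilters is invariant under isomorphism. For $\nu\le\omega$, we regard $\prod_{i<\nu}u_i$ as the filter of subsets of $\nu\times\omega$ whose $i$th section is in $u_i$ for every $i$.

**Lemma 1** (cf. [DT]). *Countable products and tree sums of P-points are good.*

*Proof.* For products, take the whole filter as the base. Apply (F4) successively in each coordinate and pass to a diagonal subsequence.

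For tree sums, suppose $[q^k]\to[q]$. Then $q^k_t\cap q_t\to q_t$ for each $t$ active for $q$. By the product case, along a subsequence we have $r_t=\bigcap_kq^k_t\cap q_t\in u_t$ for all such $t$. Put $r_t=q_t$ at the other nodes. Then $[r]\subseteq[q^k]$ along that subsequence. ∎

The next lemma is essentially [RT, Lemma 16 and Theorem 17].

**Lemma 2.** *Let $\mathcal D$ be a good filter on a countable set Ω, and let $V\le_T\mathcal D$ be an ultrafilter on ω. There are $P\subseteq[\Omega]^{<\omega}$ and $f:P\to\omega$ such that*
$$\Phi(A)=\{f(s):s\in P,\ s\subseteq A\}$$
*maps $\mathcal D$ monotonically and cofinally into $V$.*

*Proof.* Let $\mathcal B$ witness goodness and let $\phi:\mathcal D\to V$ be monotone and cofinal. Let $P$ consist of the finite $s$ for which some integer belongs to $\phi(B)$ whenever $s\subseteq B\in\mathcal B$. Let $f(s)$ be the least such integer. Then $\Phi(B)\subseteq\phi(B)$ for $B\in\mathcal B$.

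Suppose $\Phi(B)=\emptyset$ for some $B\in\mathcal B$, and take finite sets $s_k$ increasing to $B$. Since $s_k\notin P$, taking finite intersections gives $B_k\in\mathcal B$ with $s_k\subseteq B_k\subseteq B$ and $\phi(B_k)\cap k=\emptyset$. Since $B_k\to B$, some subsequence has intersection $C\in\mathcal D$. Then $\phi(C)=\emptyset$, a contradiction.

Given $A\in\mathcal D$ and $Z\in V$, choose $B\in\mathcal B$ with $B\subseteq A$ and $\phi(B)\subseteq Z$. Then $\emptyset\ne\Phi(B)\subseteq\Phi(A)\cap Z$. So $\Phi(A)$ meets every member of $V$ and therefore belongs to $V$. The same inclusion shows that Φ is cofinal. ∎

## 3. Sums of selective ultrafilters

The first two lemmas are instances of classical facts about discrete limits of ultrafilters.

**Lemma 3.** *Let $u$ be selective and $V=\lim_uV_n$, where the $V_n$ are ultrafilters on the same set. Either $V_n=V$ for almost all $n$, or $V\cong\sum_uV_n$. In particular, $\mathcal S(K)$ is closed under $\lim_u$ for $u\in K$.*

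*Proof.* Suppose the first alternative fails. For almost all $n$ choose $C_n\in V_n\setminus V$. For each such $n$ we have $\forall^um\ C_n\notin V_m$. By (F1) there is $X\in u$ with $C_n\notin V_m$ for all $n<m$ in $X$. The sets $C_m\setminus\bigcup_{n\in X\cap m}C_n\in V_m$, for $m\in X$, are pairwise disjoint. So the second projection, which maps $\sum_uV_n$ to $V$, is injective on a set in the sum. ∎

**Lemma 4.** *For $u\in\Sigma$, we have $\sum_uV_n\in\mathcal S(K)$ iff $u\in K$ and $\forall^un\ V_n\in\mathcal S(K)$.*

*Proof.* The backward direction is immediate. Suppose $Z=\sum_uV_n\in\mathcal S(K)$. As $Z$ is nonprincipal, $Z\cong\sum_vV'_m$ for some $v\in K$ and $V'_m\in\mathcal S(K)$. So there are integer-valued functions $f,g$ on the underlying set of $Z$ and representations
$$Z=\lim\nolimits_uZ_n=\lim\nolimits_vZ'_m.$$
Here, for almost all indices, $Z_n\cong V_n$ contains $f^{-1}\{n\}$, and $Z'_m\cong V'_m$ contains $g^{-1}\{m\}$. We show that $u=v$ and that $Z_n=Z'_n$ for almost all $n$.

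By symmetry assume $g\le f$ modulo $Z$. For almost all $n$, the function $g$ is bounded, hence constant, modulo $Z_n$. So $g=e\circ f$ modulo $Z$ for some $e$, and $e(u)=v$. By (F2), $u=v$ and $f=g$ modulo $Z$.

For almost all $n$, both $Z_n$ and $Z'_n$ now contain $\{f=g=n\}$. If they differed for almost all $n$, we could choose $A_n\subseteq\{f=g=n\}$ in $Z_n\setminus Z'_n$. Then $\bigcup_nA_n$ would both belong and not belong to $Z$. ∎

For $V\in\mathcal S$, define the family of sets of labels that $V$ cannot avoid:
$$\mathcal E(V)=\{Y\subseteq\Sigma:V\notin\mathcal S(\Sigma\setminus Y)\}.$$
We have $\emptyset\notin\mathcal E(V)$, and $\mathcal E(V)=\emptyset$ iff $V$ is principal. Lemma 4 says that, for $v\in\Sigma$,
$$Y\in\mathcal E\Big(\sum\nolimits_vV_m\Big)\iff v\in Y\ \text{ or }\ \forall^vm\ Y\in\mathcal E(V_m).\tag{2}$$
By induction it follows that
$$Y\cup Y'\in\mathcal E(V)\iff Y\in\mathcal E(V)\text{ or }Y'\in\mathcal E(V).\tag{3}$$
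Call a leaf a *$K$-leaf* if all labels on its path lie in $K$. Induction also gives, for a tree sum $V$ with labels in Σ,
$$V\in\mathcal S(K)\iff\text{the set of $K$-leaves belongs to }V.\tag{4}$$

The next lemma is a variant of Blass's diagonalization for non-isomorphic selective ultrafilters [Bl].

**Lemma 5.** *Let $u_i\in\Sigma$, for $i<\nu\le\omega$, be distinct. Let $\mathcal N$ be a family of finite subsets of $\nu\times\omega$ with $\emptyset\in\mathcal N$. Suppose $\forall^{u_i}n\ s\cup\{(i,n)\}\in\mathcal N$ for all $s\in\mathcal N$ and $i<\nu$. Then some $X\in\prod_iu_i$ is the union of an increasing sequence from $\mathcal N$.*

*Proof.* Let $B_{i,m}\in u_i$ be the set of $n\ge i$ such that $s\cup\{(i,n)\}\in\mathcal N$ for all $s\in\mathcal N$ with $s\subseteq[0,m]^2$. These sets decrease with $m$. Choose $Y_i\in u_i$ with $Y_i\subseteq B_{i,i}$ and $Y_i\subseteq^*B_{i,m}$ for all $m$.

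For each $m$, the set $\bigcup_i(Y_i\setminus B_{i,m})$ is finite, because only indices $i<m$ contribute. Partition ω into consecutive finite intervals, and let $\pi(n)$ be the index of the interval containing $n$. We can choose the intervals so that
$$n\in Y_i\text{ and }\pi(n)\ge\pi(m)+2\ \Longrightarrow\ n\in B_{i,m}.$$

The P-points $\pi(u_i)$ and $(\pi+1)(u_i)$, for $i<\nu$, are all distinct. Those with different $i$ are non-isomorphic, and the two with the same $i$ disagree on the even numbers. By (F3), choose pairwise disjoint sets $C_i\in\pi(u_i)$ and $C'_i\in(\pi+1)(u_i)$.

Choose $X_i\subseteq Y_i$ in $u_i$ on which π is injective, with $\pi[X_i]\subseteq C_i$ and $\pi[X_i]+1\subseteq C'_i$. Put $X=\bigcup_i\{i\}\times X_i$. Distinct points $(i,n),(j,m)\in X$ satisfy $|\pi(n)-\pi(m)|\ge2$.

List $X$ by increasing second coordinate. The first point forms a member of $\mathcal N$, since $X_i\subseteq B_{i,i}$. If an initial segment in $\mathcal N$ ends with $(j,m)$, then it lies in $[0,m]^2$, and the next point $(i,n)$ has $n\in B_{i,m}$. So every finite initial segment is in $\mathcal N$. ∎

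For infinite $X\subseteq\omega$, let $X^{(j)}$ be $X$ without its first $j$ elements. This operation is monotone in $X$. If $u$ is selective and $B_j\in u$ for all $j$, some $X\in u$ has $X^{(j)}\subseteq B_j$ for all $j$. To see this, make the $B_j$ decreasing and take $X\subseteq B_0$ with $m\in B_{n+1}$ for all $n<m$ in $X$.

Consequently, suppose $V=\sum_Sv_s$ has labels in a countable set $C\subseteq\Sigma$, and $j:S^\circ\to\omega$ is injective. Then
$$\beta_V:\prod_{u\in C}u\to V,\qquad \beta_V(x)=\Big[\big(x_{v_s}^{(j(s))}\big)_{s\in S^\circ}\Big]\tag{5}$$
is monotone and cofinal.

**Proof of Theorem C.** *Forward direction.* Suppose $V\le_TW\in\mathcal S(K)$. We may assume that $V$ is a nonprincipal ultrafilter on ω. By (5), $V\le_T\mathcal D=\prod_{i<\nu}u_i$ for some distinct $u_i\in K$. Take Φ from Lemma 2.

Call a finite $s\subseteq\nu\times\omega$ *secured* if some ultrafilter $\mu\in\mathcal S(K)$ on ω contains $\Phi(s\cup X)$ for every $X\in\mathcal D$. We make two observations.

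- If $\Phi(s)\ne\emptyset$, a principal ultrafilter secures $s$.
- If $\mu_n$ secures $s\cup\{(i,n)\}$ for $u_i$-almost all $n$, then $\lim_{u_i}\mu_n$ secures $s$. This limit is in $\mathcal S(K)$ by Lemma 3, and each $X\in\mathcal D$ contains $(i,n)$ for almost all $n$.

If ∅ were unsecured, Lemma 5 would apply to the family of unsecured sets. It would give $X\in\mathcal D$ with $\Phi(X)=\emptyset$, which is impossible. So some $\mu\in\mathcal S(K)$ includes the base $\Phi[\mathcal D]$ of $V$. Hence $V=\mu$.

*Backward direction.* The hypothesis gives $V\in\mathcal S$. Write $V=\sum_Sv_s$ and $W=\sum_Tw_t$, with all labels in a countable set $C\subseteq\Sigma$. For $B\in V$ choose $x^B$ with $\beta_V(x^B)\subseteq B$, and put
$$g(B)=[(x^B_{w_t})_{t\in T^\circ}]\in W.$$
We show that $g$ is a Tukey map. Let $\mathcal X\subseteq V$, and suppose that $q\in\prod_tw_t$ satisfies $[q]\subseteq g(B)$ for all $B\in\mathcal X$.

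Let $K$ be the set of labels of nodes active for $q$. By (4), $W\in\mathcal S(K)$, so $V\in\mathcal S(K)$. For $u\in K$, choose an active $t$ with $w_t=u$ and put $y_u=q_t$. By (1), $y_u\subseteq x^B_u$ for all $B\in\mathcal X$. Put $y_u=\omega$ for $u\in C\setminus K$.

The set of $K$-leaves in $\beta_V(y)$ belongs to $V$ by (4). It is included in $\beta_V(x^B)\subseteq B$ for every $B\in\mathcal X$. Thus $\mathcal X$ is bounded. ∎

## 4. A recursion for the Tukey types

Nonprincipal ultraproducts over ω of linear orders are $\aleph_1$-saturated. Finite orders count as saturated. In an $\aleph_1$-saturated order, no strictly increasing ω-sequence has a supremum, and no strictly decreasing one has an infimum. Also, no gap has both countable cofinality below and countable coinitiality above.

**Lemma 6.** *Let $L$ be a family of sets that forms an $\aleph_1$-saturated chain with endpoints under inclusion. Let $\overline L$ consist of $L$, the unions of its increasing ω-sequences, and the intersections of its decreasing ω-sequences. Then:*

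1. *$\overline L$ is isomorphic to $\widehat L$ over $L$.*
2. *$\overline L\setminus L$ is exactly the set of limits of strictly monotone ω-sequences in $\overline L$.*
3. *$\overline L$ is closed under $\lim_v$ for every selective $v$.*

*Proof.* Let $c=\bigcup_ka_k$, with $a_k\in L$ strictly increasing. Each $\ell\in L$ either lies below some $a_k$ or bounds the sequence. In the first case $\ell\subsetneq c$. In the second case $c\subsetneq\ell$, because the sequence has no supremum in $L$. So $c$ fills the gap determined by the sequence. Intersections behave dually.

Two sequences determining the same gap have the same direction and interleave, so they give the same set. Sets filling different gaps are separated by a member of $L$. This proves part 1.

If $c_0\subsetneq c_1\subsetneq\cdots$ in $\overline L$, choose $\ell_k\in L$ with $c_k\subseteq\ell_k\subseteq c_{k+1}$. Then $\bigcup_kc_k=\bigcup_k\ell_{2k}\in\overline L\setminus L$. Together with its dual, this proves part 2.

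By the Ramsey property, any sequence in $\overline L$ is monotone on a set in $v$. Its $v$-limit is the union or intersection along that set. This proves part 3. ∎

Call a tree sum *separated* if its labels are distinct members of Σ. Let $\Lambda(W)$ be the poset of Tukey types of ultrafilters below $W$, including the principal type.

**Theorem 7.** *If $W$ is separated, then $\Lambda(W)$ is a chain with endpoints. If $W=\sum_uW_n$ is its decomposition at the root, then*
$$\Lambda(W)\cong1+\widehat L,\qquad L=\prod_n\Lambda(W_n)\big/u.$$
*The element of $L$ represented by $(V_n)$ corresponds to the type of $\sum_uV_n$.*

*Proof.* Let $K$ be the set of labels of $W$, and write $\mathcal E_K(V)=\mathcal E(V)\cap\mathcal P(K)$. Every $V\le_TW$ is in $\mathcal S(K)$. For $V\in\mathcal S(K)$, (3) shows that $Y\in\mathcal E(V)$ iff $Y\cap K\in\mathcal E(V)$. So by Theorem C, on $\mathcal S(K)$ the Tukey order is inclusion of the families $\mathcal E_K$. We identify $\Lambda(W)$ with $\{\mathcal E_K(V):V\le_TW\}$.

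We argue by induction on the rank of the tree, proving also:

> **(R)** If $V\in\mathcal S$ and $\mathcal E_K(V)\subseteq\mathcal E_K(W)$, then $\mathcal E_K(V)\in\Lambda(W)$.

Here $V$ may use labels outside $K$. For the trivial tree, $K=\emptyset$ and everything is clear.

Now let $W=\sum_uW_n$. Let $K_n$ be the set of labels of $W_n$, and let $K_A=\bigcup_{n\in A}K_n$ for $A\subseteq\omega$. Then $K$ is the disjoint union of $\{u\}$ and the $K_n$. For families $h_n\subseteq\mathcal P(K_n)$, put
$$\langle h_n\rangle=\{Y\subseteq K:u\in Y\text{ or }\forall^un\ Y\cap K_n\in h_n\}.$$
We have
$$\langle h_n\rangle\subseteq\langle h'_n\rangle\iff\forall^un\ h_n\subseteq h'_n.\tag{6}$$
Indeed, if the right side fails, the union of witnesses $Y_n\in h_n\setminus h'_n$ refutes the left side.

We may therefore identify $L$ with $\{\langle h_n\rangle:h_n\in\Lambda(W_n)\}$. By induction this is an $\aleph_1$-saturated chain with endpoints. By (2), for $V_n\le_TW_n$,
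$$\mathcal E_K\Big(\sum\nolimits_uV_n\Big)=\langle\mathcal E_{K_n}(V_n)\rangle.$$
So $\max L=\mathcal E_K(W)$ and $L\subseteq\Lambda(W)$.

Let $\ell_k=\mathcal E_K(Z_k)$ be a monotone sequence in $L$, with $Z_k\le_TW$. Each $\ell_k$ contains all $Y\subseteq K$ with $u\in Y$. Hence (2) gives $\mathcal E_K(\sum_uZ_k)=\lim_u\ell_k$. It follows that
$$\mathcal C:=\{\emptyset\}\cup\overline L\subseteq\Lambda(W).$$
By Lemma 6, $\mathcal C\cong1+\widehat L$, and $\mathcal C$ is closed under limits along selective ultrafilters. Being a chain, it is closed under finite unions. It remains to show that the hypothesis of (R) implies $\mathcal E_K(V)\in\mathcal C$.

**The ideal of avoidable sets.** Let $\mathcal I=\mathcal P(K)\setminus\mathcal E(W)$. It contains $K_A$ whenever $A\notin u$. We need the following property.

> **(P)** Given countably many $Y_j\in\mathcal I$, there is $Y\in\mathcal I$ such that each $Y_j\setminus Y$ is covered by finitely many $K_n$.

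To prove it, let $A_j=\{n:Y_j\cap K_n\notin\mathcal E(W_n)\}\in u$. Take $A\in u$ with $A\subseteq^*A_j$ for all $j$. By (2) and (3), the following set works:
$$Y=K_{\omega\setminus A}\cup\bigcup\{Y_j\cap K_n:j\le n,\ n\in A_j\}.$$

**Germs.** For $V\in\mathcal S$ define
$$N(V)=\{n:K_n\in\mathcal E(V)\},$$
$$\gamma(V)=\{Y\subseteq K:Y\setminus K_F\in\mathcal E(V)\text{ for every finite }F\subseteq\omega\}.$$
The family $\gamma(V)$ is upward closed. Membership in it is unaffected by changes inside finitely many $K_n$. If $N(V)$ is finite, then (3) gives, for $Y\subseteq K$,
$$Y\in\gamma(V)\iff Y\setminus K_{N(V)}\in\mathcal E(V),\tag{7}$$
$$Y\in\mathcal E(V)\iff Y\in\gamma(V)\ \text{ or }\ \exists n\in N(V)\ \ Y\cap K_n\in\mathcal E(V).\tag{8}$$

Call $V$ *tame* if $N(V)$ is finite and $\gamma(V)\subseteq\mathcal E_K(W)$. Under the hypothesis of (R), we have $N(V)=\emptyset$ and $\gamma(V)=\mathcal E_K(V)$, so $V$ is tame. The following claim therefore finishes the proof.

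**Claim.** *If $V$ is tame, then $\gamma(V)\in\mathcal C$.*

We induct on the rank of a tree representing $V$. If $V$ is principal, then $\gamma(V)=\emptyset$. Otherwise let $V=\sum_vV_m$ and $N=N(V)$. By tameness, (7) and (2),
$$\text{for each }Y\in\mathcal I:\qquad\forall^vm\ \ Y\setminus K_N\notin\mathcal E(V_m).\tag{9}$$

*Step 1: almost all $V_m$ are tame.* Choose a set that splits every infinite $N(V_m)$ into two infinite parts. Let $B$ be whichever of this set and its complement is not in $u$. Applying (9) to $K_B$ shows that $N(V_m)$ is finite for almost all $m$.

For each $m$ with $\gamma(V_m)\cap\mathcal I\ne\emptyset$, choose $Y_m$ in this intersection. Take $Y$ from (P). For all these $m$ we have $Y\in\gamma(V_m)$, and hence $Y\setminus K_N\in\mathcal E(V_m)$. By (9), the set of these $m$ is not in $v$.

So almost all $V_m$ are tame. By induction, $\lim_v\gamma(V_m)\in\mathcal C$.

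*Step 2: locating $D_m=N(V_m)\setminus N$.* For each $A\in u$, applying (9) to $K_{\omega\setminus A}$ gives $\forall^vm\ D_m\subseteq A$.

If $D_m\ne\emptyset$ for almost all $m$, then both $m\mapsto\min D_m$ and $m\mapsto\max D_m$ map $v$ to $u$. By (F2), $v=u$ and both maps are the identity almost everywhere. Thus, for almost all $m$,
$$D_m=\emptyset\ \text{ if }v\ne u,\qquad D_m\subseteq\{m\}\ \text{ if }v=u.$$

*Step 3: computing $\gamma(V)$.* Let $Y\subseteq K$. If $v\in K_n$, then $n\in N$ by (2). So $v\in Y\setminus K_N$ iff $v=u\in Y$. Now (7), (2) and (8) show that $Y\in\gamma(V)$ iff
$$v=u\in Y\quad\text{or}\quad\forall^vm\,\big[\,Y\in\gamma(V_m)\text{ or }\exists n\in D_m\ \ Y\cap K_n\in\mathcal E(V_m)\,\big].$$
If $v\ne u$, Step 2 gives $\gamma(V)=\lim_v\gamma(V_m)\in\mathcal C$. If $v=u$, it gives
$$\gamma(V)=\lim\nolimits_u\gamma(V_m)\ \cup\ \langle\mathcal E_{K_m}(V_m)\rangle.$$
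By tameness, the second term is included in $\langle\mathcal E_{K_m}(W_m)\rangle$. By (6), $\mathcal E_{K_m}(V_m)\subseteq\mathcal E_{K_m}(W_m)$ for almost all $m$. By (R) for the $W_m$, the second term belongs to $L$. Hence $\gamma(V)\in\mathcal C$. ∎

## 5. Isolated points and the order type

Consider the following property of a chain $C$ with a subset $R$.

> **(∗)** $C$ has endpoints, and they lie in $R$. Every point of $R$ is isolated in the order topology. Whenever $c<c'$, the interval $[c,c']$ contains at least two points of $R$.

Under (∗), any two adjacent points lie in $R$. So $R$ is exactly the set of isolated points.

Property (∗) is first-order, so it passes to ultraproducts. It passes from $(L,R)$ to $(\widehat L,R)$, because adjacent points stay adjacent, and a nondegenerate interval with a new endpoint contains infinitely many points of $L$. It is also preserved by adding a new least point to both $C$ and $R$.

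**Lemma 8.** *Let $W$ be separated, and let $R(W)\subseteq\Lambda(W)$ be the set of types of its Rudin–Keisler predecessors. The orders $\le_T$ and $\le_{RK}$ coincide on these predecessors, and $(\Lambda(W),R(W))$ satisfies (∗).*

*Proof.* We induct on the tree, the trivial case being clear. Use the notation of Theorem 7.

A nonprincipal $V\le_{RK}W$ has the form $\lim_uV_n$ with $V_n\le_{RK}W_n$. We cannot have $V=V_n=V_m$ with $n\ne m$. Otherwise neither $\Sigma\setminus K_n$ nor $\Sigma\setminus K_m$ would be in $\mathcal E(V)$, so $\Sigma\notin\mathcal E(V)$ by (3), and $V$ would be principal. Lemma 3 therefore gives $V\cong\sum_uV_n$.

Conversely, every such sum is a Rudin–Keisler predecessor of $W$. Thus $R(W)$ corresponds to $1+\prod_nR(W_n)/u$, and (∗) follows from the preservation remarks above.

Finally, suppose $\sum_uV_n\le_T\sum_uV'_n$ for two such sums. By Theorem 7, $V_n\le_TV'_n$ for almost all $n$. By induction, $V_n\le_{RK}V'_n$ for these $n$. The witnessing maps combine to a Rudin–Keisler reduction of the sums. ∎

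**Lemma 9.** *If $L$ is infinite and $\aleph_1$-saturated, and $(L,R)$ satisfies (∗), then $\widehat L$ is elementarily equivalent to θ.*

*Proof.* Divide $R$ into *blocks* of points at finite distance from each other in $L$. The first block has type ω, the last has type $\omega^*$, and all others have type $\mathbb Z$.

In $\widehat L$, each open end of a block acquires a limit point. These limit points are all distinct, since no gap is countably approached from both sides. So $\widehat L$ is partitioned into convex *pieces*: a first piece $\omega+1$, a last piece $1+\omega^*$, pieces $1+\mathbb Z+1$, and the remaining singletons.

Let $x<y$ be pieces. Neither $\max x$ nor $\min y$ lies in $R$. By (∗), a piece $1+\mathbb Z+1$ lies between them. Repeating this, we obtain a strictly increasing ω-sequence of such pieces above $x$, bounded by another piece below $y$.

The supremum of this sequence exists by Lemma 6. It is not in $R$ and is not the supremum of a single block. By saturation it is not the infimum of a block. So it is a singleton piece between $x$ and $y$.

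Thus the middle pieces form a dense order without endpoints in which both kinds of piece occur densely. The usual back-and-forth argument gives elementary equivalence with θ. ∎

**Corollary 10.** *Let $W$ be a separated sum over $T^\alpha$ with $\alpha\ge\omega$, and let $L$ be as in Theorem 7. Then $L\equiv\omega+\omega^*$ if $\alpha=\omega$, and $L\equiv\theta$ if $\alpha>\omega$.*

*Proof.* By Theorem 7, a separated sum over $T^k$ with $k$ finite has exactly $k+1$ types below it. So for $\alpha=\omega$, $L$ is an ultraproduct of finite chains whose lengths tend to infinity. Hence $L\equiv\omega+\omega^*$.

Whenever $L$ is infinite, Lemmas 8 and 9 give $\Lambda(W)\equiv1+\theta\cong\theta$. If $\alpha>\omega$, then $\alpha_n\ge\omega$ for all but finitely many $n$. Induction and Łoś's theorem give $L\equiv\theta$. ∎

## 6. The generic ultrafilters

By Mazur's theorem [Ma], every $F_\sigma$ ideal is $\{a:\varphi(a)<\infty\}$ for a lower semicontinuous submeasure φ. Choosing finite sets of increasing submeasure gives two standard consequences. Every positive set splits into two positive sets, and every $\subseteq^*$-decreasing sequence of positive sets has a positive pseudo-intersection.

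Let $I=\sum_TJ_t$ be as in Theorem B. The full-support product
$$\mathbb Q=\prod_{t\in T^\circ}(J_t^+,\subseteq^*)$$
is σ-closed. For $H\subseteq\mathbb Q$ generic over $M$, put $u_t=\{q_t:q\in H\}$ and $G=\sum_Tu_t$.

**Lemma 11.** *In $M[H]$ the $u_t$ are P-points. If all $J_t=\mathrm{Fin}$, they are pairwise non-isomorphic selective ultrafilters. Moreover, $G$ is $(I^+,\subseteq)$-generic over $M$, and each $A\in I^+$ is forced into $G$ by some condition of $\mathbb Q$.*

*Proof.* No reals are added, so by density $u_t$ is an ultrafilter disjoint from $J_t$.

Let $f:\omega\to\omega$ and $a\in J_t^+$. Either $f$ is constant on a positive subset of $a$, or the sets $\{n\in a:f(n)\ge k\}$ are all positive. In the second case they have a positive pseudo-intersection, on which $f$ is finite-to-one. So $u_t$ is a P-point. For $J_t=\mathrm{Fin}$ we can make $f$ constant or injective, so $u_t$ is selective.

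Still in the case of Fin, let $s\ne t$, and let $q$ and $f$ be given. Split $q_t$ into two infinite halves. One half $c$ leaves $q_s\setminus f^{-1}[c]$ infinite. Shrinking $q_t$ to $c$ and $q_s$ to $q_s\setminus f^{-1}[c]$ forces $f(u_s)\ne u_t$.

Clearly $G\subseteq I^+$, and $q$ forces $[q]\in G$. This proves the last assertion. For genericity, let $D\subseteq I^+$ be dense and $q\in\mathbb Q$. Choose $A\in D$ and $r\in\mathbb Q$ with $[r]\subseteq A\subseteq[q]$. Replace $r_t$ by $q_t$ at the nodes not active for $r$. This leaves $[r]$ unchanged, and by (1) it makes $r\le q$. Then $r$ forces $A\in G$. ∎

It therefore suffices to prove Theorems A and B for generics $G$ obtained in this way, since a condition forcing a failure could be forced into $G$. The models
$$M\subseteq M[G]\subseteq M[H]$$
have the same reals and the same ω-sequences of ordinals. In particular, ultrafilters and monotone cofinal maps in $M[G]$ remain such in $M[H]$.

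### Proof of Theorem B

**Part 1.** Let $(A_\xi)_{\xi<\omega_1}\in M[G]$ be a sequence in $G$. In $M[H]$, $G$ is good by Lemma 1. Choose $B_\xi\subseteq A_\xi$ in a witnessing base. By second countability, some $B_\xi$ is the limit of a sequence of terms with distinct indices. So $\bigcap_{\xi\in X}A_\xi\in G$ for some countably infinite $X\subseteq\omega_1$. Since $X\in M$, this holds in $M[G]$. Hence $M[G]$ contains no Tukey map $[\omega_1]^{<\omega}\to G$.

**Part 2.** Apply Lemma 2 in $M[H]$. The pair $(P,f)$ is coded by a real, so it lies in $M$. The map Φ is the pointwise limit of the continuous maps $A\mapsto\Phi(A\cap\Omega_k)$, where the finite sets $\Omega_k$ increase to $\partial T$.

**Part 3.** Work in $M[G]$. Suppose $G^{(2)}\le_TU$, where $U$ is an ultrafilter on ω basically generated by $\mathcal B$. Shrinking its values, we obtain a Tukey map $g:G^{(2)}\to U$ with range in $\mathcal B$.

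For each $x\in G^{(2)}$ there is $k$ such that, for all $y\in G^{(2)}$,
$$g(y)\cap k=g(x)\cap k\ \Longrightarrow\ x\cap y\cap(k\times\omega)\text{ is infinite}.$$
Otherwise, choose a counterexample $y_k$ for each $k$. Then $g(y_k)\to g(x)$, so a subsequence of the $g(y_k)$ is bounded. Since $g$ is Tukey, $x\cap\bigcap_{k\in X}y_k\in G^{(2)}$ for some infinite $X$. All columns of this set are finite, so its preimage in $\partial T$ lies in $I$. This is impossible.

Grouping the $x$ according to $(k,g(x)\cap k)$, we obtain a decomposition $G^{(2)}=\bigcup_{j<\omega}\mathcal A_j$ and integers $k_j$ such that
$$x,y\in\mathcal A_j\ \Longrightarrow\ x\cap y\cap(k_j\times\omega)\text{ is infinite}.\tag{10}$$

We refute this by a fusion in $M$. Let $p_0\in I^+$ decide $(k_j)_j$ and force that the $\dot{\mathcal A}_j$ form such a decomposition. Let φ be a submeasure for $J_\emptyset$. We construct conditions $p_0\supseteq p_1\supseteq\cdots$, successive finite sets $e_0<e_1<\cdots$, and sets $c_n^j\in J_{\langle n\rangle}^+$ for $n\in e_0\cup\dots\cup e_j$.

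At stage $j$, let $F_j=\bigcup_{i<j}e_i$. For $n\in F_j$, split $c_n^{j-1}$ into positive sets $c_{n,0}$ and $c_{n,1}$. Put
$$d_{j,\varepsilon}=\bigcup_{n\in F_j}\{n\}\times c_{n,\varepsilon}\qquad(\varepsilon=0,1).$$
These two sets are disjoint. By (10), there are $\varepsilon_j$ and $q\in\mathbb Q$ such that $p_{j+1}:=[q]\subseteq p_j$ and
$$p_{j+1}\Vdash\text{no }y\in\dot{\mathcal A}_j\text{ satisfies }y\cap(k_j\times\omega)\subseteq^*d_{j,\varepsilon_j}.\tag{11}$$
Put $c_n^j=c_{n,\varepsilon_j}$ for $n\in F_j$. Choose a nonempty finite $e_j\subseteq q_\emptyset$ above $F_j$ and above $k_0,\dots,k_j$, with $\varphi(e_j)\ge j$. Put $c_n^j=q_{\langle n\rangle}$ for $n\in e_j$. This completes stage $j$.

For $n\in e_j$, choose a positive $c_n\subseteq c_n^j$ with $c_n\subseteq^*c_n^i$ for all $i\ge j$. Set
$$x=\bigcup_j\bigcup_{n\in e_j}\{n\}\times c_n,\qquad p=\bigcup_j\{b\in p_{j+1}:b(0)\in e_j,\ b(1)\in c_{b(0)}\}.$$
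The set $\bigcup_je_j$ is $J_\emptyset$-positive, and $p$ has a positive section at each of its elements. So $p\in I^+$.

Each $p\setminus p_j$ has only finitely many first coordinates, so $p$ forces every $p_j$ into the generic filter. Also $p$ forces $x\in G^{(2)}$. But for every $j$, the nonempty columns of $x$ below $k_j$ are indexed by members of $F_j$. Hence $x\cap(k_j\times\omega)\subseteq^*d_{j,\varepsilon_j}$. By (11), $p$ forces $x\notin\bigcup_j\dot{\mathcal A}_j$, a contradiction. ∎

### Proof of Theorem A

Take $T=T^\alpha$ and all $J_t=\mathrm{Fin}$. In $M[H]$, choose Σ to contain all the $u_t$. Then $G$ is a separated sum there.

We first check that $\Lambda(G)$ is the same in $M[G]$ and $M[H]$. Reductions in $M[G]$ persist to $M[H]$. Conversely, let $V\le_TG$ be an ultrafilter on ω in $M[H]$. By Lemma 2, $V$ is generated by $\Phi[G]$ for a map Φ coded in $M$. So $V$ and the reduction belong to $M[G]$.

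Now suppose $V\le_TV'\le_TG$ in $M[H]$. By Theorem C and Lemma 1, $V'$ is good there. So $V\le_TV'$ also has a witness coded in $M$. This proves that the two models compute the same poset. Rudin–Keisler reductions are coded by reals, so they too agree.

**Part 1.** By Theorem 7 and Corollary 10, in $M[H]$ the nonprincipal types form a chain $\widehat L$ with $L$ as stated. By Lemma 6, $L$ is the set of points of this chain that are not limits of strictly monotone ω-sequences. The two models have the same ω-sequences from the chain. Hence $L\in M[G]$, and its $\aleph_1$-saturation, its theory and the description of the chain as $\widehat L$ all hold in $M[G]$.

There are at most $\mathfrak c$ types, since each is determined by a code $(P,f)$. There are at least $\mathfrak c$, because an infinite $\aleph_1$-saturated linear order contains a copy of the rationals and realizes all its irrational cuts.

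**Part 2.** Under CH, $L$ is saturated of size $\aleph_1$, so its theory determines it up to isomorphism. The two resulting chains are not isomorphic, because $L$ is recoverable from $\widehat L$ and $\omega+\omega^*\not\equiv\theta$.

**Part 3.** This is Lemma 8.

**Part 4.** By Theorem 7, the two least nonprincipal types are those of $u_\emptyset$ and $\sum_{u_\emptyset}u_{\langle n\rangle}=G^{(2)}$. The ultrafilter $u_\emptyset$ is the first projection of $G$, so it lies in $M[G]$. It is selective, hence basically generated. Every other nonprincipal type in the chain is at least that of $G^{(2)}$, so part 3 of Theorem B applies. ∎
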